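\documentclass[amsmath,amssymb]{revtex4}
\begin{document}
\title{Geometric wave function in combined electric and gravitational fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bound states of a wave function represented by a Clifford number are studied when electric and gravitational fields act together. On a static manifold, a localized Dirac level is shown to split into levels with imaginary parts $\pm\hbar g/2c$, up to an explicit error, where $g$ is the local gravitational acceleration. The optimal bound on the growth rate is obtained, and the result is extended to all finite-component tensor wave functions. Hydrogen-like levels in the Reissner--Nordstr\"om field are derived in two limits. Every charged subextremal black hole is found to have growing modes for suitable mass and charge of the field. A consequence for interference is given.
\end{abstract}
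\maketitle

Whether an electron in a gravitational field can be described by tensors alone is a question as old as the Dirac equation. Fock's covariant derivative \cite{fock} needs a local frame, and Cartan \cite{cartan} showed that general coordinate transformations have no finite-dimensional spinor representation. The inhomogeneous forms of Ivanenko and Landau \cite{il} and K\"ahler \cite{kahler} avoid this obstruction. Lev \cite{lev} proposed such a Clifford number as the wave function on an arbitrary manifold and recovered the hydrogen spectrum in flat space. He noted that a gravitational field could be included, but did not include it, expecting a weak effect. It is known that the flat-space equation amounts to four Dirac equations \cite{bt}, that gravity couples to the index labelling them \cite{bdh}, and that the conserved charge is indefinite \cite{bg,bd,ch}. An indefinite charge need not spoil the dynamics. Without an electromagnetic field the equation reduces to scalar and Proca fields of positive energy, and in flat space Catterall and Hubisz \cite{ch} restore unitarity by changing the inner product. To our knowledge, the spectrum in the presence of both fields has not been determined.

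This paper treats that problem and finds that gravity makes the levels complex. We first locate the levels on a static manifold, without any spatial symmetry. We then show that they are real for all masses and potentials exactly when there is no gravitational redshift. A nonreal level excludes every conserved positive inner product, local or not, so the repair of \cite{ch} cannot be extended to backgrounds that have one. Finally we replace the flat Coulomb problem of \cite{lev} by the exact Einstein--Maxwell field of a charged mass. There we find an instability, in contrast with Hod's no-bomb theorem for charged scalars \cite{hod} and with the study of charged Proca fields in \cite{shw}. The closest effect we know is the appearance of complex Landau levels in a flat-space spin-$\frac32$ model with indefinite metric \cite{siahaan}. The matching of near and far zones used below goes back to Detweiler \cite{det}, and long-lived states near the balance of electric and gravitational forces were studied in \cite{shw}.

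We set $\hbar$, $c$ and Newton's constant equal to one and use the signature $(-+++)$. Let $\gamma^a$ be an orthonormal coframe, multiplied by the Clifford rule. The wave function $\psi$ is a complex sum of forms of degrees zero to four, and it obeys
\begin{equation}\label{eq}
\gamma^a(\nabla_a-iqA_a)\psi=m\psi ,\qquad m>0,
\end{equation}
where $\nabla$ is the Levi-Civita derivative. This is the translation equation of \cite{lev} with its gauge connection taken to be the electromagnetic one, so that only the metric and the potential enter. One could instead choose the gauge connection to cancel the right action of the Levi-Civita connection. That choice returns ordinary Dirac equations, but it singles out a frame field and is not considered here.

It costs nothing to let $\psi$ take values in any finite-dimensional single-valued representation of the proper Lorentz group on which the $\gamma^a$ act covariantly. The complex Clifford algebra is the algebra of $4\times4$ matrices. Such a space is therefore $S\otimes T$, where $S$ is the space of Dirac spinors and $T$ is a representation of $SL(2,\mathbb C)$. The element $-1$ acts as $-1$ on $S$, and hence also on $T$. It follows that the eigenvalues $s$ of a unit boost generator on $T$ are half-odd integers. They are symmetric about zero and never vanish. We denote the largest by $s_*$, and give $T$ a positive product in which rotation generators are anti-Hermitian and boost generators are Hermitian. For Clifford numbers $T$ is the dual of $S$, and $s=\pm\frac12$, each value occurring twice.

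Consider a static metric
\begin{equation}
ds^2=-N^2dt^2+h,
\end{equation}
where $(\Sigma,h)$ is a complete connected three-manifold. We assume that $\Sigma$ has a global orthonormal frame in which $N$, $1/N$, the components $N_j$ of $dN$ and the connection coefficients are bounded, with bounded derivatives. This covers all closed orientable $\Sigma$ and the usual asymptotically flat metrics on $\mathbb R^3$. By a compactly supported rotation of the frame we make the spatial connection coefficients vanish at a chosen point $x_0$.

Put $\gamma^0=Ndt$, $\alpha^j=\gamma^j\gamma^0$, $\beta=-i\gamma^0$ and $V=-qA_t$, with $A$ independent of $t$. From $\nabla_t\gamma^0=-dN$ and $\nabla_t\gamma^j=-N_j\gamma^0$ we obtain
\begin{equation}
\nabla_t=\partial_t+\tfrac12N_j\alpha^j-B ,
\end{equation}
where $B(x)$ is a Hermitian boost generator on $T$ with eigenvalues $s|dN(x)|$. For Clifford numbers, $B\psi=\frac12\psi\,dN\,\gamma^0$. Multiplying (\ref{eq}) by $-N\gamma^0$ gives $i\partial_t\psi=H\psi$ on $L^2(\Sigma)$, with
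\begin{align}
H&=H_D\otimes1+W,\qquad W=iB-iN\alpha^j\otimes\Gamma_j,\label{H}\\
H_D&=-iN^{1/2}\alpha^j(\nabla^S_j-iqA_j)N^{1/2}+mN\beta+V .
\end{align}
Here $\Gamma_j$ is the anti-Hermitian spatial connection on $T$, and $H_D$ is the ordinary Dirac Hamiltonian, taken in any self-adjoint realization. The operator $H-iB$ is self-adjoint, and $W(x_0)=iB(x_0)$. We write
\begin{equation}
g=|dN(x_0)|,\qquad w=\sup|W|,\qquad \rho(x)=|W(x)-W(x_0)| .
\end{equation}
Thus $g$ is $N(x_0)$ times the acceleration of a body held at $x_0$. Also $\rho\le2w$ and $\rho(x)\le\Lambda\,{\rm dist}(x,x_0)$, where $\Lambda$ is the Lipschitz constant of $W$.

\textbf{Theorem 1.} \emph{Let $E_1,\dots,E_p$ be eigenvalues of $H_D$, repeated with multiplicity, at distance at least $G>8w$ from the rest of its spectrum. Let $\Pi$ be their spectral projection and $\eta=\|\rho\Pi\|$. Then each connected component of the union of the discs}
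\begin{equation}\label{discs}
|E-E_j-isg|\le2\eta
\end{equation}
\emph{contains as many eigenvalues of $H$ as it contains centres, both counted with multiplicity.}

To prove this, write $\Pi$ also for $\Pi\otimes1$, and put
\[
\Pi'=1-\Pi,\qquad W_1=W-W(x_0),\qquad H_\theta=H_D\otimes1+iB(x_0)+\theta W_1
\]
for $0\le\theta\le1$. The operator $H_0$ is normal and commutes with $\Pi$. Its eigenvalues on the range of $\Pi$ are the centres of the discs. Moreover $\|W_1\Pi\|,\|\Pi W_1\|\le\eta\le2w$. If $\eta=0$ there is nothing to prove.

Otherwise, let ${\rm Re}\,E$ be within $G/2$ of some $E_j$. This region contains the discs in its interior. The block $\Pi'(H_\theta-E)\Pi'$ has an inverse of norm at most $(G/2-2w)^{-1}$. Eliminating this block leaves $\Pi(H_0-E)\Pi$ plus a matrix of norm at most
\begin{equation}
\eta+\frac{\eta^2}{G/2-2w}<2\eta .
\end{equation}
If $E$ lies outside the open discs, the inverse of the normal matrix $\Pi(H_0-E)\Pi$ has norm at most $1/(2\eta)$. Hence $H_\theta-E$ is invertible for every $\theta$. The Riesz projection of each component is then continuous in $\theta$ and has constant rank \cite{kato}. Since $H_1=H$, the theorem follows.

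We apply it to the hydrogen atom. On $\mathbb R^3$ let $N=1+\lambda n$ and $h=\delta+\lambda h_1$, where $n$, $h_1$ and their derivatives are bounded. Let $A_j=0$ and $V=-Z\alpha/r+O(\lambda)(1+1/r)$, with $r=|x-x_0|$ and $0<Z\alpha<\sqrt3/2$. The flat Dirac--Coulomb operator is self-adjoint on the Sobolev space $H^1$, and its isolated levels are \cite{thaller}
\begin{equation}\label{somm}
m\left[1+\frac{(Z\alpha)^2}{\big(n_r+\sqrt{\kappa^2-(Z\alpha)^2}\big)^2}\right]^{-1/2}.
\end{equation}
After multiplication of $\psi$ by $(\det h)^{1/4}$, the operator $H_D$ differs from it by $O(\lambda)$ as a map $H^1\to L^2$. Each level (\ref{somm}) therefore becomes a cluster $E_j$ of width $O(\lambda)$. The gap $G$ stays bounded below, and $\Pi$ converges in norm to the flat projection $\Pi_0$ \cite{kato}. Since $w$ and $\Lambda$ are $O(\lambda)$, Theorem 1 applies for small $\lambda$, with $\eta\le\Lambda\|r\Pi_0\|+o(\lambda)$. The levels of the Clifford-valued atom thus lie within $2\eta$ of
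\begin{equation}\label{atom}
E_j\pm\tfrac i2\,g .
\end{equation}
Half of them grow as soon as $4\eta<g$. This holds when the atom is small compared with the length $g/\Lambda$ over which the gravitational field varies.

The effect is not confined to weak fields, and its largest size can be found exactly.

\textbf{Theorem 2.} \emph{The spectrum of $H$ always lies in the strip}
\begin{equation}\label{strip}
|{\rm Im}\,E|\le s_*\sup|dN| .
\end{equation}
\emph{For each $x_0$ and all sufficiently large $m$, there is a smooth electrostatic potential of compact support for which $H$ has, for every $s$, an eigenvalue with ${\rm Im}\,E=s|dN(x_0)|+O(1/m)$. Hence (\ref{strip}) is optimal, and the spectrum is real for all masses and potentials if and only if $N$ is constant.}

The bound (\ref{strip}) holds because $H-iB$ is self-adjoint. For the construction, put $h_0=N(x_0)(-i\alpha^j\partial_j+\beta)$ on $\mathbb R^3$ and take a real nonzero $\zeta_0\in C_c^\infty$. The operator $\zeta_0h_0^{-1}\zeta_0$ is compact, self-adjoint and nonzero, so it has an eigenvalue $\tau\ne0$. Then $h_0+v$, with $v=-\zeta_0^2/\tau$, has a zero mode in $H^1$. In normal coordinates at $x_0$ set $A_j=0$ and $V(x)=m\,v(mx)$. Rescaling and cutting off the zero mode shows that $H_D$ has spectrum within $o(m)$ of zero.

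Let $H_f=H_D-V$ and $N_-=\inf N$. Since $\beta$ anticommutes with the kinetic term,
\[
{\rm Re}\langle\beta u,H_fu\rangle=m\langle u,Nu\rangle,\qquad\text{so that}\qquad\|H_fu\|\ge mN_-\|u\| .
\]
As $V$ is relatively compact, the spectrum of $H_D$ in $I=[-mN_-/2,mN_-/2]$ is discrete. Let $u$ be a normalized eigenfunction with eigenvalue $E\in I$, and let $\zeta$ be a bounded Lipschitz function vanishing on the support of $V$. Then $(H_f-E)\zeta u=-iN\alpha^j\zeta_ju$, where $\zeta_j$ are the components of $d\zeta$. Therefore
\begin{equation}\label{loc}
\|\zeta u\|\le C\sup|d\zeta|/m .
\end{equation}
Here and below $C$ denotes constants independent of the limiting parameter.

By (\ref{loc}), all but one percent of $\|u\|^2$ lies in a ball of radius $C/m$. By $\|H_fu\|\le Cm$ and the interior elliptic estimate, the rescaled eigenfunctions are bounded in $H^1$ on the rescaled ball. Rellich's theorem then bounds the number of orthonormal eigenfunctions independently of $m$. Thus $I$ contains a gap of length at least $m/C$ on each side of the eigenvalue near zero. Let $\Pi$ project on the eigenvalues between these gaps. Taking $\zeta=\min(1,{\rm dist}(\cdot,{\rm supp}\,V))$ in (\ref{loc}) gives $\eta\le C/m$. Since $w$ does not depend on $m$, Theorem 1 completes the proof.

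So far the potential and the metric were prescribed independently. We now return to Clifford numbers and let both fields be produced by one charged mass:
\begin{equation}
ds^2=-fdt^2+\frac{dr^2}f+r^2d\Omega^2,\qquad f=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad A=-\frac Qr\,dt .
\end{equation}
We assume $0<|Q|<M$, so that the horizon is at $r_+=M+\sqrt{M^2-Q^2}<2M$. Put
\begin{equation}
\sigma=qQ,\qquad k=m(mM-\sigma).
\end{equation}
For $k>0$ the net force is attractive and $1/k$ is the Bohr radius. By a mode we mean a nonzero solution of (\ref{eq}) proportional to $e^{-i\omega t}$ that decays exponentially as $r\to\infty$ and is smooth across the future horizon. Smoothness refers to the gauge $A=-(Q/r)dv$, where $dv=dt+dr/f$.

\textbf{Theorem 3.} \emph{(a) Fix $\sigma/m<M$ and let $m\to0$. There is a spherically symmetric mode with ${\rm Re}\,\omega=m-(1+o(1))k^2/(2m)$ and}
\begin{equation}\label{light}
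{\rm Im}\,\omega=2k^3r_+^2\,\frac{2qQ-mr_+}{mr_+-qQ}+o(k^3).
\end{equation}
\emph{For small $m$ it decays if $qQ<mr_+/2$, and it grows in the nonempty window $mr_+/2<qQ<mM$.}

\emph{(b) Fix $m>1/M$ outside a discrete set depending on $M$ and $Q$, and let $qQ$ increase to $mM$. For each $n=0,1,2,\dots$ and all sufficiently small $k$, there are spherically symmetric modes with}
\begin{equation}\label{heavy}
\omega=m-\frac{k^2}{2m\,(n+\frac12+\nu)^2}+o(k^2),\qquad
\nu^2=m^2Q^2+\Big(\tfrac12\pm i\sqrt{m^2M^2-1}\Big)^2,\qquad {\rm Re}\,\nu>0 .
\end{equation}
\emph{Both signs occur, and the modes with the upper sign grow.}

We seek the solution in the form
\begin{equation}
\psi=e^{-i\omega t}\left(\phi+\xi_0\,dt+\xi_1\,dr/f+\chi\,dt\wedge dr\right),
\end{equation}
with coefficients depending on $r$. The operator in (\ref{eq}) is the sum of the gauged exterior derivative and divergence. With $\epsilon=\omega-\sigma/r$, it gives
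\begin{align}
m\xi_1&=f\phi'+i\epsilon\chi, & m\xi_0&=-i\epsilon\phi-fr^{-2}(r^2\chi)',\label{first}\\
m\phi&=r^{-2}(r^2\xi_1)'+i\epsilon\xi_0/f, & m\chi&=-\xi_0'-i\epsilon\xi_1/f .\nonumber
\end{align}
Put $X=r^2f\phi'$, $Y=fr^{-2}(r^2\chi)'$ and $U=m^2-\epsilon^2/f$. Eliminating $\xi_0$ and $\xi_1$ leaves the equivalent pair
\begin{equation}\label{rad}
X'=r^2U\phi-i\sigma\chi,\qquad Y'=U\chi-i\sigma\phi/r^2 .
\end{equation}
It implies the flux identity
\begin{equation}\label{flux}
J'=-2\,{\rm Im}\,\omega\;{\rm Re}\,\epsilon\;\frac{r^2}f\left(|\phi|^2-|\chi|^2\right),\qquad J={\rm Im}\left(\bar\phi X-r^2\bar\chi Y\right).
\end{equation}

To impose the horizon condition, fix $r_0=2r_+$ and write $(\phi,\chi)=(\hat\phi,\hat\chi)\exp(-i\int_{r_0}^r\epsilon\,dr/f)$. Then (\ref{rad}) becomes
\begin{align}
(r^2f\hat\phi'-i\epsilon r^2\hat\phi)'&=i\epsilon r^2\hat\phi'+m^2r^2\hat\phi-i\sigma\hat\chi,\nonumber\\
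\big(fr^{-2}(r^2\hat\chi)'-i\epsilon\hat\chi\big)'&=i\epsilon r^{-2}(r^2\hat\chi)'+m^2\hat\chi-i\sigma\hat\phi/r^2 .\label{hor}
\end{align}
The point $r_+$ is a regular singularity with double exponents $0$ and $2i\epsilon_+/f'(r_+)$, where $\epsilon_+=\epsilon(r_+)$. For $\epsilon_+$ near the real axis, each pair of horizon values $(\phi_+,\chi_+)$ determines a unique solution analytic at $r_+$, which is also analytic in $m,\sigma,\omega$. We call the space of these solutions the horizon plane. In the ingoing gauge their even part is a constant times $e^{-i\omega v}(\hat\phi+\hat\chi\,dv\wedge dr)$. The odd part is obtained from it by applying the operator in (\ref{eq}) and dividing by $m$. Thus $\psi$ is smooth across the horizon.

For the far zone put
\[
\omega=\sqrt{m^2-k^2z^2},\qquad x=kr,\qquad \Psi=r\sqrt f\,(\phi,\chi)^T,
\]
with $z$ in a small closed disc in ${\rm Re}\,z>0$. In both limits of the theorem $k\to0$, and
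\begin{equation}\label{U}
fU=k^2z^2-\frac{2k(1+O(k))}r+\frac{m^2Q^2-\sigma^2}{r^2}.
\end{equation}
Substitution in (\ref{rad}) gives, uniformly for $r\ge r_0$,
\begin{equation}\label{far}
x^2\Psi_{xx}=\left[z^2x^2-2x+L+O(kx+k/x)\right]\Psi,\qquad
L=\begin{pmatrix}0&-i\sigma\\-i\sigma&2\end{pmatrix}+m^2Q^2-\sigma^2 .
\end{equation}
The limit of $L+\frac14$ is diagonalizable. Its eigenvalues $\nu_1^2,\nu_2^2$ are $\frac14,\frac94$ in case (a), and are the two values in (\ref{heavy}) in case (b). The limiting equation therefore splits into two Whittaker equations. Their regular solutions are $M_{1/z,\nu_j}(2zx)$ and their decaying solutions are $W_{1/z,\nu_j}(2zx)$, with Wronskian $-\Gamma(1+2\nu_j)/\Gamma(\frac12+\nu_j-1/z)$ in the variable $2zx$ \cite{dlmf}.

On any half-line $x\ge x_1>0$, the coefficient of $\Psi$ in $\Psi_{xx}$ converges uniformly. An exponential dichotomy persists under uniformly small perturbations, with continuous dependence of its decaying subspace \cite{coppel}. Hence the decaying solutions of (\ref{far}) form a plane that converges to the span of the $W_{1/z,\nu_j}$, with uniform exponential decay. This plane is analytic in $z$, since it is constructed by a contraction with analytic coefficients.

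Modes correspond to zeros of the $4\times4$ determinant formed from the Cauchy data at $x_1$ of the horizon plane and the decaying plane. We shall prove that the horizon plane converges to the span of the $M_{1/z,\nu_j}$. With suitable bases, the determinant then converges locally uniformly to a nonvanishing factor times
\begin{equation}\label{det}
\frac1{\Gamma(\frac12+\nu_1-1/z)\,\Gamma(\frac12+\nu_2-1/z)} .
\end{equation}
By Hurwitz's theorem, each simple zero of (\ref{det}) is a limit of zeros that correspond to modes.

We begin with case (a), in which $k$ is a fixed multiple of $m^2$. Expanding (\ref{hor}) in $m$ gives, at $r=r_0$ and for bounded horizon values,
\begin{align}
\phi&=\phi_++O(m), & X&=-ir_+^2\left[\epsilon_+\phi_++\sigma\chi_+(r_+^{-1}-r_0^{-1})\right]+O(m^2),\nonumber\\
r^2\chi&=r_+^2\chi_++O(m), & Y&=-i\left[\epsilon_+\chi_++\sigma\phi_+(r_+^{-1}-r_0^{-1})\right]+O(m^2).\label{near}
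\end{align}
Introduce $y=(Y-i\sigma\phi/r)/k$, $a=\phi(r_0)$ and $b=y(r_0)$. Then
\begin{equation}\label{ab}
kb=-i(\epsilon_+\chi_++\sigma\phi_+/r_+)+O(m^2).
\end{equation}
The ratio $\epsilon_+/m$ has a positive limit, so $(a,b)$ are coordinates on the horizon plane. Moreover $|\chi(r_0)|+|X(r_0)|/m\le Cd$, where $d=|a|+m|b|$.

Take $|a|+|b|\le1$ and $r_0\le r\le1/k$. In this range $|U|\le Ck/r$ by (\ref{U}), and the equations read
\[
\phi'=\frac X{r^2f},\qquad X'=r^2U\phi-i\sigma\chi,\qquad
(r^2\chi)'=\frac{kr^2y+i\sigma r\phi}f,\qquad y'=\frac{U\chi}k-\frac{i\sigma X}{kr^3f}.
\]
Let $R(r)$ be the maximum of $|\phi|+|y|$ on $[r_0,r]$. Integrating the third equation and then the second, and inserting the results in the other two, we find
\begin{align}
|\chi|&\le C\left[d\,r^{-2}+(m+kr)R\right], & |X|&\le C\left[md+kr^2R\right],\nonumber\\
|\phi'|&\le C\left[md\,r^{-2}+kR\right], & |y'|&\le C\left[d\,r^{-3}+(m/r+k)R\right].
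\end{align}
The integral of $m/r+k$ over the range is bounded, so Gronwall's inequality gives $R\le C$. Hence
\begin{equation}\label{bounds}
\phi=a+O(m+x),\qquad y=b+O(|a|+m|\ln m|+x),\qquad\chi=O(1).
\end{equation}

Along subsequences, $(\phi,\chi)$ therefore converges with its $x$-derivative on compact subsets of $0<x\le1$. The limit solves the limiting equations and is bounded at $x=0$. It is thus $(a\phi_z,\tilde b\chi_z)$, where $\phi_z=1+O(x)$ and $\chi_z=x/3+O(x^2)$ are the regular solutions, and $\tilde b=b+O(|a|)$. The solutions with $(a,b)=(1,0)$ and $(0,1)$ consequently tend to a triangular basis of the regular plane. Its off-diagonal coefficient drops out of the determinant at $x_1=1$. This determinant is bounded and analytic in $z$, so it converges locally uniformly, as required.

Now (\ref{det}) has a simple zero at $z=1$, which gives a mode with the stated real frequency. Normalize it by $|a|+|b|=1$. Since $\chi_1$ does not decay, every limit has $\tilde b=0$, and so $a$ stays away from zero. We may therefore take $a=1$ and $b=O(1)$. Then $\phi\to\phi_1=e^{-x}$ and $\chi\to0$, while (\ref{near}) and (\ref{ab}) give
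\begin{equation}
\phi_+=1+O(m),\qquad\chi_+=-\frac\sigma{\epsilon_+r_+}+O(m).
\end{equation}
Using (\ref{near}) once more, we obtain
\begin{equation}
J(r_0)=-\epsilon_+r_+^2\left(|\phi_+|^2-|\chi_+|^2\right)+O(m^2)=mr_+^2\,\frac{2\sigma-mr_+}{mr_+-\sigma}+O(m^2).
\end{equation}
On the other hand, integrate (\ref{flux}) from $r_0$ to infinity. The bounds (\ref{bounds}) and the uniform decay allow dominated convergence, and
\begin{equation}
J(r_0)=2\,{\rm Im}\,\omega\,\frac m{k^3}\left(\int_0^\infty x^2e^{-2x}dx+o(1)\right)={\rm Im}\,\omega\,\frac m{2k^3}\,(1+o(1)).
\end{equation}
Comparison of the two expressions proves (\ref{light}). At $q=0$ this reduces to ${\rm Im}\,\omega\simeq-2k^3r_+^2$, the absorption rate of a scalar. The growth comes from the bivector $\chi$, which the electric field excites and which carries flux of the opposite sign. It occurs at ${\rm Re}\,\omega>qQ/r_+$, outside the superradiant range.

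We turn to case (b), and first examine $k=0$, that is, $\omega=m$ and $\sigma=mM$. Here we allow all real $m$ in (\ref{rad}). The equation becomes $r^2\Psi''=(L+O(1/r))\Psi$, and the eigenvalues of $L+\frac14$ are
\begin{equation}
m^2Q^2+\Big(\tfrac12\pm\sqrt{1-m^2M^2}\Big)^2 .
\end{equation}
For no real $m$ is either of them negative or zero. In the variable $\ln r$, the system for $(r^{-1/2}\Psi,r^{1/2}\Psi')$ thus has an exponential dichotomy. The solutions for which this vector tends to zero form a plane depending analytically on $m$. Call $m$ exceptional if this plane and the horizon plane share a nonzero solution. Locally this is the vanishing of an analytic determinant, so the exceptional values either form a discrete set or fill the real line.

The second alternative is impossible. For a shared solution, $J$ is constant by (\ref{flux}) and vanishes at infinity. At the horizon it equals $-\epsilon_+r_+^2(|\phi_+|^2-|\chi_+|^2)$, with $\epsilon_+=m(1-M/r_+)$. Hence $|\phi_+|=|\chi_+|$ for $m\ne0$. If every $m$ were exceptional, we could normalize these values to one and let $m\to0$. We would obtain a shared solution at $m=0$ with $\phi_+\ne0$. But at $m=0$ regularity makes $\phi$ constant, so $r^{-1/2}\Psi$ is unbounded, a contradiction.

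Fix a nonexceptional $m>1/M$. Choose a basis in which $L+\frac14$ at $k=0$ equals $\mathcal N^2$, with $\mathcal N={\rm diag}(\nu,\bar\nu)$, and put $\mu={\rm Re}\,\nu>0$. Let $\Psi$ now be a $2\times2$ matrix whose columns span the horizon plane, and set $K=r\Psi'\Psi^{-1}-\frac12-\mathcal N$. For $x\le1$, equation (\ref{far}) gives
\begin{equation}\label{ric}
rK'=-\mathcal NK-K\mathcal N-K^2+F,\qquad F=z^2x^2-2x+O(k+1/r).
\end{equation}
At $k=0$ the perturbation $O(1/r)$ is integrable in $\ln r$. By Levinson's theorem \cite{cl} there are four solutions behaving, together with their derivatives, as $r^{1/2\pm\nu}$ and $r^{1/2\pm\bar\nu}$ times the corresponding basis vectors. Since $m$ is not exceptional, the horizon plane has a basis with $\Psi=(1+o(1))r^{1/2+\mathcal N}$. Hence $K\to0$ as $r\to\infty$.

Choose $r_1$ large and $x_1$ small. For small $k$ we then have $\|K(r_1)\|\le\mu/2$, by continuity in $k$, and $\|F\|\le\mu^2/2$ on $r_1\le r\le x_1/k$. In the Hilbert--Schmidt norm, (\ref{ric}) implies
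\[
r\|K\|'\le-2\mu\|K\|+\|K\|^2+\|F\| .
\]
The right side is negative when $\|K\|=\mu/2$. Thus $\|K\|\le\mu/2$ throughout the interval, and $\Psi$ remains invertible.

Let $K_0(x)$ be the corresponding matrix for the solutions $M_{1/z,\nu_j}(2zx)$. It solves (\ref{ric}) with $F=z^2x^2-2x$ and is $O(x)$. We may therefore assume $\|K_0\|\le\mu/2$ for $x\le x_1$. Subtracting the two equations gives
\begin{equation}
r\|K-K_0\|'\le-\mu\|K-K_0\|+C(k+1/r).
\end{equation}
Integration from $r_1$ to $x_1/k$ shows that $K-K_0\to0$ at $x=x_1$, uniformly in $z$. This is the required convergence of the horizon plane. The zeros of (\ref{det}) are at $1/z=n+\frac12+\nu$ and at the conjugate points. They are simple because $\nu$ is not real, and they give (\ref{heavy}). For ${\rm Im}\,\nu>0$ the square of $n+\frac12+\nu$ has positive imaginary part, so ${\rm Im}\,\omega>0$. Theorem 3 is proved.

The growth is not an artefact of the frame. By (\ref{rad}), the scalar part $\phi$ of a growing mode above cannot vanish identically, and its modulus is invariant under changes of coordinates and gauge. Theorem 3 concerns a test field and two asymptotic regimes. It makes no claim about intermediate masses, the exceptional masses, or extremal holes.

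Finally, we consider interference, which was proposed in \cite{lev} as a test of the geometric representation. On a static manifold, let $u$ be a normalized eigenfunction of $H_D$ with energy $E$, and let $\tau\in T$ be a unit vector. Duhamel's formula and $\|e^{-itH}\|\le e^{t\|B\|}$ give, for $t\ge0$,
\begin{equation}\label{duh}
\big\|e^{-itH}(u\otimes\tau)-e^{-iEt}u\otimes e^{tB(x_0)}\tau\big\|\le t\,e^{t\|B\|}\,\|\rho u\| .
\end{equation}
A well localized electron held at rest therefore accumulates a boost of rapidity $gt$ in its index $T$.

Suppose that a Clifford-valued electron is held in a superposition of two places where $dN$ has the same magnitude $g$ but directions differing by an angle $\vartheta$ in the chosen frame. We idealize the splitting and recombination as acting trivially on $T$, take $\tau$ unpolarized, and neglect the error in (\ref{duh}). The two generators satisfy $B_1^2=B_2^2=g^2/4$ and $B_1B_2+B_2B_1=\frac12g^2\cos\vartheta$. The fringe contrast is then
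\begin{equation}
\frac{{\rm tr}\,(e^{tB_1}e^{tB_2})}{{\rm tr}\,e^{2tB_1}}=1-(1-\cos\vartheta)\,\frac{\sinh^2(gt/2)}{\cosh gt},
\end{equation}
whereas it is one for a spinor in the same idealization. At the surface of the Earth the imaginary part in (\ref{atom}) is $\hbar g/2c\approx10^{-23}$ eV, and the time $c/g$ is about one year. The effect on spectra is thus as small as was expected in \cite{lev}. It accumulates, however, so a bound electron obeying (\ref{eq}) differs from a Dirac electron at order one after being held at rest for a time of order $c/g$.

\end{document}
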